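# Single Source - All Sinks Max Flows in Planar Digraphs by Planar Compression

Claude

*Autonomous unpublished manuscript*

**Abstract**

Łącki, Nussbaum, Sankowski and Wulff-Nilsen showed that, in a planar $n$-vertex digraph, the max flow values from one source to all other vertices can be found in $O(n\log^3 n)$ time. We give a shorter proof, which also lowers the bound to $O(n\log^2 n)$.

The algorithm splits the graph recursively. Every part that hangs from the current piece by $k$ edges is replaced with an ordinary planar network of size $O(k^2)$, even if that part contains the source. The replacement is obtained by plotting dual distance functions in the plane and reading the plot as a graph. We use only the planar separator theorem, single-pair planar max flow, and shortest paths from the vertices of one face.

# 1 Introduction

Max flow is especially well understood in planar graphs, where cuts are cycles of the dual. Borradaile and Klein [2] find a max $st$-flow in a planar digraph in $O(n\log n)$ time. In undirected planar graphs, even the values for all pairs can be represented in near-linear time [4]. That result rests on the Gomory-Hu tree, which has no counterpart in digraphs.

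For planar digraphs, Łącki, Nussbaum, Sankowski and Wulff-Nilsen [20] computed the values from a fixed source to all sinks in $O(n\log^3 n)$ time. They descend a recursive decomposition and maintain a max preflow to the boundary of the current piece. Outside the piece, this preflow is stored implicitly in dense distance graphs of the dual. Updating it takes the flow fixing procedure of Borradaile et al. [3], a version of the Fakcharoenphol-Rao implementation of Dijkstra's algorithm [10] that supports reduced lengths, and a further recursion that routes flow through the holes of a piece. Gawrychowski and Karczmarz [12] saved a factor of $(\log\log n)^2$ by speeding up the shortest path subroutine. We are not aware of a different proof.

We solve the problem deterministically, for arbitrary nonnegative real capacities, in $O(n\log^2 n)$ time. We use none of the machinery just listed, and we need no bound on the number of holes. Each recursive call receives a small explicit planar network and nothing else. All the work is done by one operation, which replaces a region attached by $k$ edges with a planar network of size $O(k^2)$.

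The replacement is built as follows. We unroll the dual of the region around the source, so that its boundary becomes a line. For each boundary vertex we plot its distance to the other boundary vertices, minus its distance to the face of the source. Any two of these curves cross at most once. We add a vertical segment above every boundary vertex, let travel along each curve away from its origin be free, and charge for vertical descent. The drawing is then the dual of the network we want.

From [20] we keep the top-down traversal and the idea of describing the source side by residual dual distances after a max flow to the boundary. That such a flow may be pushed first goes back to Johnson and Venkatesan [17]. Replacing subnetworks by small *mimicking networks* is due to Hagerup et al. [14], and Arikati et al. [1] applied it to all-pairs min cuts.

For undirected planar graphs with $k$ terminals on one face, exact planar replacements of size $O(k^2)$ are known [6, 13], and approximate ones have served as algorithmic tools [5, 11]. For directed distances, Chen and Tan [7] gave planar realizations with $O(k^6)$ vertices, and Le, Tierno and Yang [21] gave a polynomial-time construction. We need quadratic size, near-quadratic time, and a source away from the terminal face. To our knowledge, the construction that achieves this is new. Its analysis uses familiar ideas: flows as dual potentials [15, 23], the universal cover of the dual [9], the Monge exchange argument [10], and the description of new points by their distances from the terminals, as in tight spans [8].

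Section 2 fixes notation and builds the decomposition. Section 3 gives the algorithm, assuming the compression step. Section 4 carries out that step and completes the proof. Section 5 concludes.

# 2 Preliminaries

A *network* is a connected plane graph in which every edge is a pair of opposite arcs, and every arc $e$ has a finite capacity $c(e)\ge 0$. Loops and parallel edges are allowed; the cited algorithms can be applied after subdividing them. The size $|H|$ of a network $H$ is its number of edges.

In the dual $H^*$, the arc dual to $e$ crosses $e$ from right to left and has length $c(e)$. We identify arcs with their duals, and vertices of $H$ with faces of $H^*$.

Let $G=(V,E)$ be the input and $s$ its source. We give missing reverse arcs capacity $0$ and discard the components that do not contain $s$, whose vertices have value $0$. We replace each vertex of degree more than three by a cycle whose arc capacities exceed the total capacity of $G$. This preserves min cut values. So we may assume that $G$ is a network with $O(n)$ vertices and maximum degree three.

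## 2.1 Flows

A *flow assignment* $f$ takes opposite values on opposite arcs. It is *feasible* if $f\le c$, and then $c-f$ gives the *residual* capacities. The *excess* of a vertex is its net inflow, and $f$ is *conserved* at vertices of excess $0$. An *$st$-flow* is a feasible assignment conserved everywhere except at $s$ and $t$. Its value is the excess of $t$. A max $st$-flow in a network of size $N$ can be computed in $O(N\log N)$ time [2].

## 2.2 Connected Pieces and Their Decomposition

A *piece* is a set $P\subseteq V$ that induces a connected subgraph. Its *boundary* $\partial P$ is the set of edges of $G$ with exactly one endpoint in $P$.

We use the theorem of Lipton and Tarjan [22]: in an $m$-vertex planar graph one can find, in $O(m)$ time, $O(\sqrt m)$ vertices whose removal leaves components with at most $2m/3$ vertices each. The next two lemmas are variants of standard facts (compare [4, 20]), which we prove in the form we need.

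**Lemma 1.** *There is a constant $\alpha\ge1$ with the following property. Let $P$ be a piece with $m$ vertices, carrying nonnegative weights of total $w>0$, none larger than $w/4$. In $O(m\log m)$ time we can partition $P$ into two pieces of weight at least $w/4$ each, joined by at most $\alpha\sqrt m$ edges.*

*Proof.* Call a set *light* if its weight is less than $w/4$. We maintain a partition of $P$ into connected sets: a *core*, initially $P$, and light *branches*, each adjacent to the core. The core always has at least two vertices, since one vertex and at most three branches weigh less than $w$.

In each round, apply the separator theorem to the core. This breaks it into *parts*: the individual separator vertices and the components of the rest. Contract the parts and the branches, and take a spanning tree of the result in which the branches are leaves. If some tree edge has no light side, output its two sides. Otherwise direct every tree edge away from its light side, and pick a node with no outgoing edge. This node is a part, because branches are light leaves. It becomes the core, and the subtrees hanging from it become the branches.

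Each round shrinks the core to at most $2/3$ of its size. So there are $O(\log m)$ rounds, and they use $O(\sqrt m)$ separator vertices in total. Every edge between two sets of the partition is incident to one of these vertices, and degrees are at most three. □

The *recursive decomposition* is a binary tree of pieces with root $V$. A piece with at most three vertices is a leaf. Any other piece $P$ is split by Lemma 1. If $|\partial P|\le 20\alpha\sqrt{|P|}$, we use unit weights. Otherwise the weight of a vertex is the number of edges of $\partial P$ incident to it. In both cases no vertex has more than a quarter of the weight.

**Lemma 2.** *The pieces satisfy $\sum_P(|P|+|\partial P|^2)=O(n\log n)$, and they can be computed in $O(n\log^2 n)$ time.*

*Proof.* For a piece $P$, write $m=|P|$ and $b=|\partial P|$. Put $\Psi(P)=Am\log m+8b^2$, where $A$ is a large constant. We claim that splitting $P$ into $P_1$ and $P_2$ decreases the total of $\Psi$ by at least $m+b^2$. Let $b_i=|\partial P_i|$.

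With unit weights, the first term of $\Psi$ drops by at least $Am\log(4/3)$, while $b,b_1,b_2\le21\alpha\sqrt m$. The claim follows if $A$ is large enough.

With boundary weights, $b_i\le(\beta_i+1/20)b$, where $\beta_1+\beta_2=1$ and $\beta_i\in[1/4,3/4]$. Hence $b_1^2+b_2^2\le(0.8^2+0.3^2)b^2<\frac34b^2$. The second term of $\Psi$ drops by at least $2b^2\ge m+b^2$, and the first does not grow.

So the internal pieces contribute at most $\Psi(V)=O(n\log n)$ to the sum, and the leaves contribute $O(n)$. The time bound follows from Lemma 1. □

## 2.3 Multiple Source Shortest Paths

Suppose we are given a connected plane graph with $N$ edges and nonnegative arc lengths, and $q$ pairs of vertices whose first members all lie on one face. Klein's MSSP algorithm [18, 19] finds the $q$ distances in $O((N+q)\log N)$ time. It only adds, subtracts and compares lengths, so the lengths may also be vectors of fixed dimension, ordered lexicographically.

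# 3 Max Flow Values for All Sinks

A *region* of a network is a vertex set $K$ such that $K$ and its complement are both nonempty and connected. The edges with exactly one endpoint in $K$ are its *legs*. The following lemma is proved in Section 4.

**Lemma 3 (Compression).** *Let $H$ be a network with a source, and let $K$ be a region with $k$ legs and $N$ incident edges. In $O((N+k^2)\log N)$ time we can replace $K$ by a region with $O(k^2)$ incident edges, so that:*

1. *the result is a network, in which the part outside $K$ and the legs, with their capacities, are unchanged;*
2. *the max flow value from the source to every other vertex outside $K$ is unchanged.*

*If the source was in $K$, its role is taken by a vertex of the new region.*

Our algorithm is the call AllSinks$(V,G)$ to the following procedure.

Algorithm AllSinks$(P,H)$:

1. If $P$ is a leaf, compute the max flow value in $H$ from the source to each $t\in P\setminus\{s\}$, and return.
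2. Otherwise, for each child $P'$ of $P$, make a copy $H'$ of $H$, compress every connected component of $H'-P'$ by Lemma 3, and call AllSinks$(P',H')$.

**Lemma 4.** AllSinks$(V,G)$ *computes the max $st$-flow values for all $t\ne s$ in $O(n\log^2n)$ time.*

*Proof.* We show that every call AllSinks$(P,H)$ has three properties.

- The edges of $H$ incident to $P$ are those of $G[P]$ and $\partial P$. Only their endpoints outside $P$ may have changed.
- Every $t\in P\setminus\{s\}$ has the same max flow value in $H$ as in $G$.
- $|H|=O(|P|+|\partial P|^2)$.

They hold at the root. In step 2, each component of $H'-P'$ is a region, because $P'$ is connected and all the other components are adjacent to it. Lemma 3 preserves the first two properties. The legs of the components partition $\partial P'$, so the new regions have total size $O(|\partial P'|^2)$. This gives the third property.

A leaf takes constant time. Preparing the call for a child $P'$ takes $O((|P|+|\partial P|^2+|\partial P'|^2)\log n)$ time. By Lemma 2, the total is $O(n\log^2n)$. □

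# 4 Compressing a Region

Fix $H$, $K$, $k$ and $N$ as in Lemma 3, and let $s$ denote the source of $H$. If $s\in K$, put $r=s$. Otherwise add to $K$ a pendant vertex $r$, joined to any vertex of $K$ by an edge of capacity $0$ in both directions.

A *flow in $K$* is a feasible assignment on the edges incident to $K$ that is conserved at every vertex of $K\setminus\{r\}$. Its *profile* is the vector $y=(y_0,\dots,y_{k-1})$ of the amounts leaving $K$ on the legs. These amounts may be negative. Its *value* is $\operatorname{val}(y)=\sum_jy_j$.

Let $\lambda$ be the largest value of a flow in $K$. If $s\notin K$, every flow in $K$ has value $\lambda=0$. We will build a small region that admits all the profiles of $K$, and admits no new profile of value $\lambda$.

## 4.1 Profiles and the Unrolled Dual

The legs form a minimal cut, so their duals form a simple cycle $C$. Number the legs and the vertices of $C$ so that the arc from $j$ to $j+1 \pmod k$ is dual to leg $j$, directed out of $K$. Let $D$ consist of $C$ and the part of $H^*$ on the side of $K$.

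Draw $D$ on a half-infinite cylinder, with $C$ as the rim and $r$ as the unbounded face. Unrolling the cylinder gives a periodic plane graph $\tilde D$ in the upper half-plane. The cycle $C$ becomes the horizontal axis. The vertices on the axis are the integers, which we call *portals*, and the period is $k$. The face $r$ becomes a single unbounded *top face*. The bounded faces are the copies of the other vertices of $K$.

Let $d$ denote distance in $\tilde D$. Shortest paths exist because there are only finitely many different arc lengths. By the Jordan curve theorem:

> **(★)** A path between two portals shares a vertex with every connected subgraph that contains both a portal lying between them (inclusive) and a vertex of the top face.

For $y\in\mathbb R^k$, define $Y:\mathbb Z\to\mathbb R$ by $Y(0)=0$ and $Y(j+1)-Y(j)=y_{j\bmod k}$. Thus $Y(j+k)=Y(j)+\operatorname{val}(y)$.

Suppose a flow assignment is conserved on $K\setminus\{r\}$ and has leg values $y$. It sums to zero around every bounded face of $\tilde D$, and hence around every closed walk. Comparing a walk with the axis, we get:

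$$\text{its sum along any walk from portal } i \text{ to portal } j \text{ is } Y(j)-Y(i).\tag{1}$$

**Lemma 5.** *A vector $y$ is a profile of $K$ if and only if $Y(j)-Y(i)\le d(i,j)$ for all portals $i,j$.*

*Proof.* Necessity follows from (1) and $f\le c$. For sufficiency, let $\phi(v)=\inf_i\,(Y(i)+d(i,v))$. For all portals $i,j$,
$$Y(i)+d(i,v)\ \ge\ Y(i)+d(i,j)-d(v,j)\ \ge\ Y(j)-d(v,j).$$
So $\phi$ is finite and $\phi(j)=Y(j)$. Translating $v$ by one period adds $\operatorname{val}(y)$ to $\phi(v)$. Therefore $f(u,v)=\phi(v)-\phi(u)$ is periodic and defines an assignment on $D$. It is feasible by the triangle inequality, it sums to zero around every bounded face, and its profile is $y$. □

## 4.2 The Distances That Matter

For profiles of value $\lambda$, only $k$ of the constraints in Lemma 5 are needed for each $i$, and these can be found quickly.

**Lemma 6.** *There are sets $J_i$ of $k$ consecutive integers, with $i\in J_i$ and $J_{i+k}=J_i+k$, such that*
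$$d(i,j+qk)\ge d(i,j)+q\lambda\qquad\text{for all } j\in J_i \text{ and } q\in\mathbb Z.\tag{2}$$
*In $O((N+k^2)\log N)$ time we can compute $\lambda$ and, for $0\le i<k$, the set $J_i$ and the distances $d(i,j)$ for $j\in J_i$.*

*Proof.* Contract the complement of $K$ to a single sink and compute a max flow $f$ from $r$. It has value $\lambda$. Let $Y$ be defined from its profile.

For $0\le i<k$, let $T_i$ be a shortest path tree of $D$ from $i$ under the residual lengths $c-f$. Lift it to $\tilde D$ with its root at portal $i$. Let $J_i$ be the set of portals of this lift, and extend the definition periodically. The set $J_i$ has exactly one element in each residue class modulo $k$.

These elements are consecutive. Indeed, a portal outside $J_i$ belongs to another lift of $T_i$. That lift is disjoint from ours, and it reaches the top face because $T_i$ spans $D$. By (★), the portal cannot lie between two elements of $J_i$.

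Let $j\in J_i$, and let $\rho$ be the residual length of the tree path to $j$. A walk from $i$ to $j+qk$ projects to a walk in $D$ with the same endpoints as this tree path. So its residual length is at least $\rho$. By (1), its length is at least $\rho+Y(j)-Y(i)+q\lambda$. For $q=0$ the tree path attains this bound. This proves (2), and shows that $d(i,j)=\rho+Y(j)-Y(i)$.

It remains to find $\rho$, and the portal at which the lifted path ends, for all pairs of vertices of $C$. Take a path from $r$ that runs inside $K$ and then leaves by leg $k-1$. Let $\pi$ be the assignment that sends one unit along it. By (1), the sum of $\pi$ along a walk from portal $i\in[0,k)$ to portal $j$ is $\lfloor j/k\rfloor$. Run MSSP in $D$ with the lexicographically positive lengths $(c-f,\,1,\,\pi)$, and choose each $T_i$ to be a shortest path tree for these lengths. The first coordinate of a distance is $\rho$, and the third identifies the portal. □

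## 4.3 A Planar Graph of Distance Curves

Let $a(i)$ be the distance from portal $i$ to the nearest vertex of the top face. It is periodic in $i$, and one run of Dijkstra's algorithm in $D$, with arcs reversed, finds all its values. For integers $i$ and $x$ define
$$h_i(x)=d(i,x)-a(i),$$
and extend $h_i$ linearly between consecutive integers. The algorithm knows $h_i$ only over $J_i$, but the analysis uses it on the whole line. Let $W$ be the largest length of an arc of $C$, and write $z^+=\max(z,0)$.

**Lemma 7.** *For all portals $i$ and $j$:*

1. *$(h_i(x)-h_j(x))^+$ does not increase as $x$ moves away from $j$, in either direction;*
2. *$h_i(j)\ge h_j(j)$;*
3. *all slopes of $h_i$ lie in $[-W,W]$.*

*Proof.* Part 2 is the triangle inequality $a(i)\le d(i,j)+a(j)$. Part 3 is the triangle inequality along the axis.

For part 1 it suffices to consider integers, since $(h_i-h_j)^+$ is monotone between consecutive integers. Let $x$ lie between $j$ and $x'$. Take shortest paths $Q$ from $j$ to $x'$, $R$ from $i$ to $x$, and $S$ from $i$ to the top face. By (★), $Q$ meets $R$ or $S$. Exchange the tails of the two paths at a common vertex.

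If $Q$ meets $R$, we get $d(i,x')+d(j,x)\le d(i,x)+d(j,x')$. This says that $h_i(x')-h_j(x')\le h_i(x)-h_j(x)$.

If $Q$ meets $S$, we get $d(i,x')+a(j)\le a(i)+d(j,x')$. This says that $h_i(x')-h_j(x')\le0$.

Either inequality proves the claim. □

We now plot these functions. *Curve $i$* is the graph of $h_i$ over the interval $[\min J_i,\max J_i]$. Its *origin* is the point $p_i=(i,h_i(i))$. For each integer $x$, *post $x$* is the vertical segment from $p_x$ up to the highest point of a curve at abscissa $x$. By Lemma 7(2), no curve passes below $p_x$.

Let $\Gamma$ be the periodic plane graph formed by all the curves and posts, with coinciding segments merged. Its vertices are the points of the curves at integer abscissae and the crossing points of curves. Its arcs have the following lengths $\ell$.

- An arc that follows some curve away from that curve's origin has length $0$. Every other arc along a curve has length $2W$.
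- An arc going down a post has length equal to the height it loses. An arc going up has length $0$.

**Lemma 8.** *One period of $\Gamma$ has size $O(k^2)$ and can be built in $O(k^2\log(k+1))$ time.*

*Proof.* One period has $k$ curves, each with $k$ points at integer abscissae. It remains to count the crossings between posts.

By Lemma 7(1), the sets $\{x:h_i(x)>h_j(x)\}$ and $\{x:h_j(x)>h_i(x)\}$ are intervals. When nonempty, they contain $j$ and $i$, respectively. Hence curves $i$ and $j$ cross between posts at most once, and only at an abscissa between $i$ and $j$. Their ranges overlap only if $|i-j|<2k$. So there are $O(k^2)$ crossings per period.

The strip between posts $x$ and $x+1$ contains at most $k$ segments. Sort them by their left endpoints, breaking ties by their right endpoints. An insertion sort by right endpoints then lists the crossing pairs, in time linear in $k$ plus their number. Every crossing in the strip involves one curve $i\le x$ and one curve $j>x$. So the segments that cross a given segment do not cross each other, and it meets them in their vertical order. This determines the embedding. The coordinates of the crossings are never needed. □

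**Lemma 9.** *Let $\delta$ denote distance in $\Gamma$. For all portals $i$ and $j$ we have $\delta(p_i,p_j)\ge d(i,j)-a(i)+a(j)$, with equality if $j\in J_i$.*

*Proof.* The right-hand side equals $h_i(j)-h_j(j)$. If $j\in J_i$, we attain it by following curve $i$ to post $j$ and descending to $p_j$.

For the lower bound, let $\Phi(x,z)=(h_i(x)-z)^+$ be the depth of the point $(x,z)$ below the graph of $h_i$. No arc increases $\Phi$ by more than its length:

- along a curve and away from its origin, $\Phi$ does not increase, by Lemma 7(1);
- along any other arc of a curve, $\Phi$ increases by at most $2W$, by Lemma 7(3);
- going down a post, $\Phi$ increases by at most the height lost, and going up it does not increase.

Finally, $\Phi(p_i)=0$ and $\Phi(p_j)=h_i(j)-h_j(j)$. □

We remove the terms $a(i)$ and $a(j)$ by Johnson's reweighting [16]. Let
$$\psi(v)=\min_i\,\bigl(a(i)+\delta(p_i,v)\bigr).$$
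This function is finite and periodic, and one run of Dijkstra's algorithm on $\Gamma$ modulo the period computes it. Lemma 9 gives $\psi(p_j)=a(j)$. Replace every length $\ell(u,v)$ by $\ell(u,v)+\psi(u)-\psi(v)\ge0$. This adds $a(i)-a(j)$ to the length of each walk from $p_i$ to $p_j$.

Next, identify each $p_x$ with portal $x$ and put back the edges of the axis with their original lengths. They can be drawn below $\Gamma$, since $p_x$ is the lowest point of $\Gamma$ at abscissa $x$. The result is a connected periodic plane graph $\tilde D'$. Let $d'$ be its distance function. Cutting a walk at the portals, and using Lemma 9 and the triangle inequality for $d$, we obtain

$$d'(i,j)\ge d(i,j)\ \text{ for all portals } i,j,\qquad d'(i,j)=d(i,j)\ \text{ for } j\in J_i.\tag{3}$$

## 4.4 Replacing the Region

Roll $\tilde D'$ back up into a graph $D'$ with rim $C$. Substitute $D'$ for $D$ in $H^*$ and take the dual. This replaces $K$ by a region $K'$ with the same legs and $O(k^2)$ incident edges. Let $r'\in K'$ be the vertex that corresponds to the top face of $\tilde D'$. Flows and profiles of $K'$ are defined with $r'$ in the role of $r$, so Lemma 5 applies to $K'$ with distances $d'$.

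**Lemma 10.** *Every profile of $K$ is a profile of $K'$. Every profile of $K'$ of value $\lambda$ is a profile of $K$.*

*Proof.* The first claim follows from Lemma 5 and $d'\ge d$. For the second, let $y$ be a profile of $K'$ of value $\lambda$, and fix a portal $i$. Every portal has the form $j+qk$ with $j\in J_i$. By Lemma 5, (3) and (2),
$$Y(j+qk)-Y(i)=Y(j)-Y(i)+q\lambda\le d'(i,j)+q\lambda=d(i,j)+q\lambda\le d(i,j+qk).$$
So $y$ is a profile of $K$, by Lemma 5. □

If $s\in K$, we finish by attaching a new source $s'$ to $r'$. The arc $(s',r')$ has capacity $\lambda$ and its reverse has capacity $0$. If $s\notin K$, the source remains $s$ and $r'$ is an ordinary vertex. Call the resulting network $H'$.

*Proof of Lemma 3.* The construction takes one max flow computation, one run of MSSP, two runs of Dijkstra's algorithm, and the sorting in Lemma 8. This is $O((N+k^2)\log N)$ time. It remains to compare the max flow values to a sink $t\notin K\cup\{s\}$.

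Take a max flow to $t$ in $H$. Its profile on $K$ has value between $0$ and $\lambda$, and by Lemma 10 it is also a profile of $K'$. Substituting the corresponding flow in $K'$, fed from $s'$ if $s\in K$, gives a flow to $t$ of the same value in $H'$.

Conversely, take a max flow to $t$ in $H'$. Let $g$ be its restriction to $K'$, and let $y$ be the profile of $g$. Then $0\le\operatorname{val}(y)\le\lambda$. By Lemma 10, $K'$ also has a flow $g_1$ of value $\lambda$.

View the outside of $K'$ as a single sink, and decompose $g_1-g$ into cycles and simple paths from $r'$ to this sink. Add only the paths to $g$. The result is feasible and has value $\lambda$. Each path uses just one leg, in the outward direction, so the new profile $y'$ satisfies $y'\ge y$ in every coordinate.

By Lemma 10, some flow in $K$ has profile $y'$. Combine it with the flow of $H'$ on the edges not incident to $K'$. This is a feasible assignment in $H$ in which every vertex other than $s$ has nonnegative excess, and the excess of $t$ is at least the max flow value in $H'$. The capacity of any $st$-cut in $H$ is at least the total excess on its sink side. So the max flow value in $H$ is at least that in $H'$. □

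Together with Lemma 4, this proves our main result.

**Theorem 1.** *Let $G$ be a planar digraph with $n$ vertices, nonnegative arc capacities and a source $s$. A deterministic algorithm computes the max $st$-flow values for all sinks $t\ne s$ in $O(n\log^2n)$ total time.*

# 5 Concluding Remarks

Applying Theorem 1 to every source gives the max flow values for all pairs in $O(n^2\log^2n)$ time. Capacities are only added, subtracted and compared, so integer capacities remain integers. We have not treated the data structure of [20] for reporting cut-sets.

One logarithmic factor in our bound comes from the decomposition, and the other from the max flow and shortest path computations. Can either be removed? It would also be interesting to know which other uses of dense distance graphs in planar digraphs can be replaced by explicit planar graphs such as $\Gamma$.
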